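\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{bm}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Neutron mixing across a discrete extra dimension\\ cannot explain the $X17$ anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extra dimension with two points has been proposed as the common origin of the $X17$ signal in $^8$Be and of the neutron lifetime puzzle. There the neutron couples to $X17$ by mixing with a Kaluza-Klein sibling, a mechanism that the meson decay limits do not reach. We examine it for any number of points and any mass matrix, and the answer is negative. We prove a bound on the number of sterile siblings in a nuclear state, valid to all orders in the mixing and in the nuclear force. It limits the $X17$ rate without using nuclear wave functions. With a gauge coupling $g$, the observed rate needs an off-diagonal mass $\delta>6.6~{\rm keV}/\sqrt g$. If the siblings are lighter than the neutron, storage in superfluid helium gives $\delta<0.11$~eV. Heavier siblings would need a colored particle far below the collider limit. The helium data also bound invisible neutron decay through a virtual $X17$, whatever the origin of the couplings. For mass splittings up to $0.52$~MeV its branching ratio is below $2\times10^{-3}$, against the required $10^{-2}$. A leading-order estimate for $^{11}$Be covers the larger splittings.
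\end{abstract}

\maketitle

{\it Two anomalies and their present status}--
The ATOMKI group has reported an excess of $e^+e^-$ pairs in the decay of the $1^+$ state of $^8$Be at $18.15$~MeV \cite{ATOMKI}. If the excess is due to a boson $X17$ of mass $m=17$~MeV, then
\begin{equation}\label{obs}
\Gamma_X B_{ee}=\Gamma_{\rm obs}=5.8\times10^{-6}\,\Gamma_\gamma=1.1\times10^{-5}~{\rm eV}.
\end{equation}
Here $\Gamma_X$ is the width for $X17$ emission, $B_{ee}$ is the branching ratio of $X17$ into pairs, and $\Gamma_\gamma=1.9$~eV \cite{Tilley}. MEG II has found no significant signal \cite{MEG}, while PADME sees a mild excess near this mass \cite{PADME}.

The standard interpretation is a protophobic vector \cite{Feng}. Hostert and Pospelov have shown that $\pi^+\to e^+\nu X$ limits its couplings by $|g_u-g_d+g_e-g_\nu|<8.5\times10^{-5}/\sqrt{B_{ee}}$ \cite{HP}. Together with neutral pion, neutrino and $e^+e^-$ data, this excludes the vector interpretation. Kaon decays reinforce the conclusion \cite{HPT}, and chiral couplings are also in tension with the data \cite{Fieg}. All these analyses assume that $X17$ reaches the nucleons through quark currents.

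The second anomaly is the gap between the neutron lifetimes in bottles, $878$~s, and in beams, $888$~s. A dark decay with a branching ratio of $1.1\%$ would account for it \cite{FG}. Searches for photons, for $e^+e^-$ pairs and for dark decays of $^6$He cover only some channels and masses \cite{Tang,He6}. A decay into a dark fermion and two neutrinos has also been suggested \cite{Ivanov}.

Viet \cite{Viet} has traced both anomalies to an extra dimension with two points (see also \cite{Du}). The neutron mixes with a sibling charged under $X17$. It thereby inherits a coupling to $X17$ and decays into the sibling through a virtual $X17$. The mechanism needs no coupling of $X17$ to quarks, so it remains open after Refs.~\cite{HP,HPT,Fieg}. Our aim is to decide whether it can work, with two points or with any larger number.

{\it Discrete dimensions and dark neutrons}--
Space-times with several sheets go back to Connes and Lott \cite{CL}, and their Kaluza-Klein form to Ref.~\cite{LVW}. Dark neutrons with a gauge charge were studied in Ref.~\cite{CC}, and mixing with a Kaluza-Klein tower in Ref.~\cite{Dvali}. Laboratory limits on a single dark neutron are collected in Ref.~\cite{HMPR}.

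That nuclear binding suppresses the mixing of a neutron is familiar from neutron-antineutron oscillations \cite{Dover}. We turn this idea into an inequality by combining the pull-through formula of field theory \cite{BFS} with the integral solution of the Sylvester equation \cite{BR}. We know of no earlier bound on the $X17$ rate induced by mixing.

{\it The space-time with ${\cal N}$ points}--
On ${\cal N}$ sheets the neutron belongs to a multiplet $(n,\chi_1,\dots,\chi_{{\cal N}-1})$. The discrete part of the Dirac operator, the extra-dimensional metric and the vacuum values of the link scalars combine into a hermitian mass matrix ${\cal M}$. The vector field is diagonal on the sheets and gives a hermitian coupling matrix ${\cal G}$. After a rotation among the $\chi_a$,
\begin{equation}\label{matrices}
{\cal M}=\begin{bmatrix} \bar m & \bm\delta^\dagger\\ \bm\delta & {\rm diag}(d_a)\end{bmatrix},\qquad
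{\cal G}=\begin{bmatrix} g_n & 0\\ 0 & {\cal G}_D\end{bmatrix}.
\end{equation}
We leave all entries free and define
\begin{equation}
\delta^2=\sum_a|\delta_a|^2,\qquad g=\|{\cal G}_D\| .
\end{equation}
The entry $g_n$ is the direct coupling, which comes from quark currents. The model of Ref.~\cite{Viet} has ${\cal N}=2$, $g=e$, $g_n=0$ and $\delta=m/\lambda^2$, where $\lambda$ is its metric parameter.

We make three assumptions.

(i) Only $n$ has strong interactions and a magnetic moment. Ref.~\cite{Viet} leaves this point open, but a sibling sharing the nuclear force would double the neutron levels of the shell model.

(ii) Every mass eigenvalue exceeds $937.993$~MeV, so that $^9$Be is stable \cite{FG,Alonso}. A diagonal element is never below the lowest eigenvalue, so the $d_a$ obey the same limit.

(iii) Baryons are nonrelativistic, and the couplings are vector-like and conserve parity. The $X17$ field and the fluctuations of the link scalars are treated at lowest order, with $g^2\le4\pi$.

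Let $|i\rangle$ be the eigenvectors of ${\cal M}$, with masses $m_i$. The observed neutron is $i=0$, with mass $m_n$. We put $w_i=|\langle i|n\rangle|^2$ and $\Delta_i=m_n-m_i$, so that $\Delta_i<1.572$~MeV. Since $\delta^2$ is the variance of ${\cal M}$ in the state $|n\rangle$,
\begin{equation}\label{variance}
\delta^2\le\sum_i w_i\Delta_i^2 .
\end{equation}

For two points, a free neutron has the coupling $gw_1$ to $X17$. This can be large for a very small $\delta$, provided that $\Delta_1$ is small too. Ref.~\cite{Viet} uses the free value in the nuclear rate. In a nucleus, however, the separation energy takes the place of $\Delta_1$, as we now show.

{\it Siblings inside a nucleus}--
The Hamiltonian is
\begin{eqnarray}\label{H}
H&=&H_{\rm nuc}+\sum_a\int d^3p\,\Big[\Big(d_a+\frac{p^2}{2d_a}\Big)\chi_a^\dagger\chi_a\nonumber\\
&&\qquad\qquad+\,\delta_a\chi_a^\dagger n+\delta_a^*n^\dagger\chi_a\Big],
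\end{eqnarray}
with a sum over spins understood. Here $H_{\rm nuc}$ is any Hamiltonian of protons and neutrons, rest masses included, that conserves their numbers and is bounded below in each sector. Then $H$ conserves the proton number $Z$ and the total number $N$ of neutrons and siblings.

We regard $\chi_a({\bf p})$ and $n({\bf p})$ as maps from the sector $(Z,N)$ to square-integrable functions of ${\bf p}$ and spin with values in the sector $(Z,N-1)$. For a normalized state $\psi$, the quantity $\|\chi_a\psi\|^2$ is the mean number of siblings of type $a$, and $\|n\psi\|^2\le N$. Because $\chi_a$ commutes with $H_{\rm nuc}$,
\begin{equation}\label{pull}
\chi_aH=L_a\chi_a+\delta_a n,\qquad L_a=H+d_a+\frac{p^2}{2d_a}.
\end{equation}

Let $\Pi$ project on the states of $(Z,N)$ with energy at most $E$, and let $E'$ be the lowest energy in $(Z,N-1)$. Both refer to the full $H$, so they are given by measured nuclear masses. Suppose that the gap
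\begin{equation}\label{gap}
S_a=E'+d_a-E
\end{equation}
is positive. By Eq.~(\ref{pull}), the operator $Y(t)=e^{-tL_a}\chi_a e^{tH}\Pi$ obeys $Y'(t)=\delta_ae^{-tL_a}n\,e^{tH}\Pi$. Moreover $\|e^{-tL_a}\|\,\|e^{tH}\Pi\|\le e^{-tS_a}$, so $Y(\infty)=0$. Therefore
\begin{equation}\label{integral}
\chi_a\Pi=-\delta_a\int_0^\infty dt\;e^{-tL_a}\,n\,e^{tH}\Pi .
\end{equation}
We take the norm of this identity, first as it stands and then after multiplying by $p=|{\bf p}|$. In the second case we use $\max_p p\,e^{-tp^2/2d_a}=e^{-1/2}\sqrt{d_a/t}$ and $\sqrt\pi\,e^{-1/2}<1.08$. This gives
\begin{subequations}\label{bounds}
\begin{eqnarray}
\|\chi_a\Pi\|&\le&|\delta_a|\sqrt N/S_a,\label{b1}\\
\|p\,\chi_a\Pi\|&\le&1.08\,|\delta_a|\sqrt{Nd_a/S_a}.\label{b2}
\end{eqnarray}
\end{subequations}

These inequalities hold to all orders in $\delta$ and for every nuclear force. They apply to all states below $E$, whether bound, resonant or in the continuum. The constant in Eq.~(\ref{b1}) is optimal, since a free neutron at rest with one heavier sibling saturates it as $\delta\to0$.

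When $S_a\le0$ we can use the same argument in real time. The derivative of $e^{itL_a}\chi_ae^{-itH}$ has norm at most $|\delta_a|\sqrt N$, and so
\begin{equation}\label{time}
\|\chi_a\psi(t)\|\le\|\chi_a\psi(0)\|+|\delta_a|\sqrt N\,t .
\end{equation}

{\it Emission of $X17$ by beryllium}--
In $^8$Be we have $N=4$, and the threshold for $^7{\rm Be}+n$ lies at $18.90$~MeV. The resonance has a total width of $138$~keV \cite{Tilley}. We describe it by three orthonormal wave packets $\psi_M$, $M=0,\pm1$, with excitation energies below $18.40$~MeV. They carry $91\%$ of the Breit-Wigner strength. The final state $f$, recoil included, has an excitation energy below $0.1$~MeV.

The boson has momentum $k=6.36$~MeV. A parity-conserving transition between $1^+$ and $0^+$ involves only the two transverse polarizations $\bm\epsilon$. The golden rule gives
\begin{equation}\label{golden}
0.91\,\Gamma_X=\frac{k}{2\pi}\,\frac13\sum_{M,\bm\epsilon}|\langle\psi_M|J|f\rangle|^2 ,
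\end{equation}
averaged over the direction of ${\bf k}$.

From here on $\Gamma_X$ denotes the width induced by mixing. The corresponding current is $J=\chi^\dagger j\chi$, where $\chi$ collects all the $\chi_a$. Between momenta ${\bf p}$ and ${\bf p}'={\bf p}+{\bf k}$,
\begin{equation}
j_{ab}=({\cal G}_D)_{ab}\Big[\frac{(\bm\sigma\!\cdot\!{\bf p}')(\bm\sigma\!\cdot\!\bm\epsilon)}{2d_a}
+\frac{(\bm\sigma\!\cdot\!\bm\epsilon)(\bm\sigma\!\cdot\!{\bf p})}{2d_b}\Big].
\end{equation}
With $d=937.99$~MeV $\le d_a$ we thus have
\begin{equation}
\|j\chi f\|\le\frac{g}{2d}\big(2\|p\,\chi f\|+k\|\chi f\|\big).
\end{equation}

For the final state every gap satisfies $S_a\ge S_f=17.2$~MeV, and $d_a/S_a$ decreases with $d_a$. Summing the squares of Eqs.~(\ref{bounds}) over $a$, we obtain
\begin{eqnarray}\label{xi}
&&\|j\chi f\|\le g\,\delta\sqrt N\,\xi,\nonumber\\
&&\xi=\frac{1.08}{\sqrt{dS_f}}+\frac{k}{2dS_f}=8.7\times10^{-3}~{\rm MeV}^{-1}.
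\end{eqnarray}

Let $P$ project on the three packets. The sum over $M$ in Eq.~(\ref{golden}) equals $\|P\chi^\dagger j\chi f\|^2$, which is at most $\|\chi P\|^2\|j\chi f\|^2$. The quantity $N_*=\|\chi P\|^2$ is the mean number of siblings in the resonance. Hence
\begin{equation}\label{master}
\Gamma_X\le\frac{k\,g^2\xi^2N\delta^2}{3\pi\times0.91}\,N_*
=\Gamma_{\rm obs}\,g^2N_*\Big(\frac{\delta}{221~{\rm eV}}\Big)^2 .
\end{equation}
Since $N_*\le4$, every spectrum obeys
\begin{equation}\label{weak}
\Gamma_X/\Gamma_{\rm obs}\le g^2\,(\delta/110~{\rm eV})^2 .
\end{equation}

We call a sibling deep if $d_a<m_n-0.1$~MeV. All the others have $S_a\ge0.4$~MeV in the resonance. In the absence of deep siblings, Eq.~(\ref{b1}) gives $N_*\le4\delta^2/(0.4~{\rm MeV})^2$, and we reach the main result
\begin{equation}\label{main}
\frac{\Gamma_X}{\Gamma_{\rm obs}}\le g^2\Big(\frac{\delta}{6.6~{\rm keV}}\Big)^4 .
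\end{equation}
Neither the number of points nor the mixing angles appear in it. Equation~(\ref{obs}) requires $\Gamma_X\ge\Gamma_{\rm obs}$. This means $\delta>12$~keV for $g=e$, and $\delta>3.5$~keV for $g^2=4\pi$. The small-splitting solution of Ref.~\cite{Viet} has $\delta=354$~eV, and it yields less than $10^{-6}$ of the observed rate.

If parity is violated, the longitudinal polarization must be included. It adds $[k/(mS_f)+\omega\xi/m]^2$ to $2\xi^2$, where $\omega=18.15$~MeV. The bounds on the rate then rise by a factor smaller than eight.

{\it Neutrons stored in superfluid helium}--
We next bound $\delta$ from experiment. Neutrons trapped magnetically in superfluid $^4$He survive for $833^{+74}_{-63}$~s \cite{NIST}. We take a lifetime above $707$~s, two standard deviations down, and subtract the beta decay rate $1/(888~{\rm s})$. All other losses together are then below
\begin{equation}\label{Gstar}
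\Gamma_*=3\times10^{-4}~{\rm s}^{-1}.
\end{equation}
Each lighter eigenstate opens two loss channels.

The first channel is $n\to i+\gamma$ \cite{FG}. The magnetic moment is proportional to $|n\rangle\langle n|$ in the multiplet. The transition moment therefore has modulus $|\mu_n|\sqrt{w_i/w_0}$, where $\mu_n$ is the measured moment, and
\begin{equation}\label{photon}
\Gamma_i^\gamma=\frac{w_i}{w_0}\frac{\mu_n^2\Delta_i^3}{\pi}
=4.6\times10^{-5}\,\frac{w_i}{w_0}\Big(\frac{\Delta_i}{\rm eV}\Big)^3~{\rm s}^{-1}.
\end{equation}
This channel is missing in Ref.~\cite{Viet}. In the small-splitting solution, where $\Delta_1=2.79$~keV and $w_1=0.016$, it would reduce the neutron lifetime to $60~\mu$s.

The second channel is the exothermic reaction $n+{}^4{\rm He}\to i+{}^4{\rm He}$. For the moment we set the direct couplings to zero. Let $\bm\phi({\bf r})$ be the overlap of the scattering state with the helium ground state, regarded as a vector in the multiplet. By assumption (i),
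\begin{equation}
\Big(m_n-{\cal M}+\frac{\nabla^2}{2m_r}\Big)\bm\phi({\bf r})=|n\rangle\,s({\bf r}).
\end{equation}
Here $m_r=750.4$~MeV is the reduced mass, and the source $s$ is confined to a radius $R\simeq4$~fm.

The amplitude for the outgoing state $i$ is $-(m_r/2\pi)\langle i|n\rangle\tilde s(p_i)$, where $\tilde s$ is the Fourier transform of $s$ and $p_i=\sqrt{2m_r\Delta_i}$. For $i=0$ its modulus is the measured scattering length $a_s=2.475$~fm \cite{Haun}. The source cancels in the ratio of the two amplitudes, up to terms of order $p_i^2R^2$. With the density $n_{\rm He}=2.18\times10^{22}~{\rm cm}^{-3}$ we obtain
\begin{eqnarray}\label{mix}
\Gamma_i^{\rm mix}&=&4\pi a_s^2\,n_{\rm He}\frac{w_i}{w_0}\frac{p_i}{m_r}\nonumber\\
&=&2.6\times10^{4}\,\frac{w_i}{w_0}\Big(\frac{\Delta_i}{\rm eV}\Big)^{1/2}~{\rm s}^{-1}.
\end{eqnarray}
No mixing angle has been assumed small. We use this formula for $0.1~{\rm eV}<\Delta_i<10$~keV. In that range $p_iR<0.08$, and the recoil energy is far above the meV binding of the liquid.

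For a single sibling, Eqs.~(\ref{Gstar}) and (\ref{mix}) limit the mixing angle to $\theta<1.1\times10^{-4}({\rm eV}/\Delta)^{1/4}$. This improves the disappearance limit $6.6\times10^{-4}$ of Ref.~\cite{HMPR}. The regeneration limit $3.9\times10^{-6}$ quoted there is stronger where it applies, but it assumes two states and the detection of a reconverted neutron.

{\it Lighter and heavier siblings}--
Suppose first that all siblings are lighter than the neutron, as in Ref.~\cite{Viet}. With $\Delta_i$ in eV and rates in ${\rm s}^{-1}$,
\begin{eqnarray}
\frac{\Gamma_i^{\rm mix}+\Gamma_i^\gamma}{w_i\Delta_i^2}
&\ge&\frac{2.6\times10^4}{\Delta_i^{3/2}}+4.6\times10^{-5}\Delta_i\nonumber\\
&\ge&0.28 ,
\end{eqnarray}
the minimum being at $3.7$~keV. Above $10$~keV the photon term alone exceeds $0.28$. All states with $\Delta_i>0.1$~eV therefore contribute less than $\Gamma_*/0.28$, or $1.1\times10^{-3}~{\rm eV}^2$, to Eq.~(\ref{variance}). The remaining states contribute at most $0.01~{\rm eV}^2$. For every ${\cal N}$ we conclude that
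\begin{equation}\label{deltalight}
\delta<0.11~{\rm eV}.
\end{equation}

The solutions of Ref.~\cite{Viet} need $\delta$ between $354$~eV and $0.57$~MeV, so all of them are excluded. Equations~(\ref{weak}) and (\ref{deltalight}) give $\Gamma_X/\Gamma_{\rm obs}<2\times10^{-5}$ for every model with lighter siblings. The photon channel alone, which direct couplings do not affect, gives $\delta^2\le(\sum_i w_i\Delta_i^3)^{2/3}<(1.9~{\rm eV})^2$.

Deep siblings hardly change Eq.~(\ref{main}). To leading order in $\delta/(0.1~{\rm MeV})$ they have $|\delta_a|^2=w_a\Delta_a^2$. Equations~(\ref{Gstar}) and (\ref{photon}) then give $\sum_{\rm deep}|\delta_a|^2<6.6\times10^{-5}~{\rm eV}^2$.

The resonance forms from $p+{}^7$Li, whose initial sibling content is negligible by Eq.~(\ref{b1}). We allow a formation time of $10^{-18}$~s, about 200 resonance lifetimes. Equation~(\ref{time}) then adds at most $4(5~{\rm eV}/0.4~{\rm MeV})^2$ to $N_*$. Thus Eq.~(\ref{main}) extends to all spectra with the replacement
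\begin{equation}\label{deep}
\delta^4\to\delta^2\,[\delta^2+(5~{\rm eV})^2].
\end{equation}
For lighter siblings this lowers the bound on $\Gamma_X/\Gamma_{\rm obs}$ to about $2\times10^{-15}$.

Heavier siblings are not seen by stored neutrons, and for them we need the quark level. The mixing comes from operators $C_a\,udd\,\chi_a$. At leading order $\delta\simeq\beta\,(\sum_a|C_a|^2)^{1/2}$, with the lattice matrix element $\beta=0.014(2)~{\rm GeV}^3$ \cite{Alonso}. The required $\delta>3.5$~keV corresponds to a coefficient larger than $(63~{\rm GeV})^{-2}$.

A colored mediator of mass $M$ gives the coefficient $yy'/M^2$, where $y$ couples it to two quarks and $y'$ is the norm of its couplings to the siblings. Direct searches impose $M>0.52$~TeV \cite{Alonso}. Hence
\begin{equation}\label{UV}
\delta\lesssim52\,yy'~{\rm eV}.
\end{equation}
Even with $g^2=yy'=4\pi$ and the lightest allowed mediator, $\delta$ is too small by a factor of five. Table~\ref{tab:be} collects the results.

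\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline\hline
 & $\delta$ & $\Gamma_X/\Gamma_{\rm obs}$\\
\hline
Ref.~\cite{Viet}, small splitting & 354 eV & $<10^{-6}$\\
Lighter siblings, Eq.~(\ref{weak}) & $<0.11$ eV & $<2\times10^{-5}$\\
Lighter siblings, Eq.~(\ref{deep}) & $<0.11$ eV & $\lesssim2\times10^{-15}$\\
Any masses, $yy'=1$ & $\lesssim52$ eV & $\lesssim5\times10^{-8}$\\
Any masses, $yy'=4\pi$ & $\lesssim0.65$ keV & $\lesssim10^{-3}$\\
\hline\hline
\end{tabular}
\caption{Bounds on the $X17$ width induced by mixing. The first row has $g=e$. The others have $g^2=4\pi$ and any ${\cal N}$.}
\label{tab:be}
\end{table}

{\it Neutron decay through a virtual $X17$}--
We now turn to the second anomaly. Let $t_i=\langle i|{\cal G}|0\rangle$ be the transition coupling. Let $g_{\rm inv}^2$ be the sum of $g_V^2+g_A^2$ over all light invisible fermion pairs, including neutrinos and their siblings. For a pair with masses $m_{1,2}$, energies $E_{1,2}$ and momenta $q_{1,2}$, the spectrum is that of a Fermi transition,
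\begin{eqnarray}
\frac{d\Gamma}{dE_1}&=&\frac{|t_i|^2q_1q_2}{2\pi^3m^4}\big[g_V^2(E_1E_2-m_1m_2)\nonumber\\
&&\qquad+\,g_A^2(E_1E_2+m_1m_2)\big],
\end{eqnarray}
up to corrections of order $\Delta_i^2/m^2$. Since $q_1q_2\le E_1E_2-m_1m_2$, the massless case is the largest, and
\begin{equation}\label{decay}
\Gamma_i^{\rm inv}\le\frac{|t_i|^2g_{\rm inv}^2\Delta_i^5}{60\pi^3m^4}.
\end{equation}

For two points $|t_1|^2=g^2w_0w_1$. Comparing with Eq.~(\ref{photon}) gives
\begin{equation}
\Gamma_1^{\rm inv}/\Gamma_1^\gamma\le0.22\,g^2g_{\rm inv}^2(\Delta_1/{\rm MeV})^2 .
\end{equation}
With $g=g_{\rm inv}=e$, as in Ref.~\cite{Viet}, the $X17$ channel is below $0.5\%$ of the photon channel at every splitting.

With three or more points this comparison fails. The matrix ${\cal G}_D$ can connect a sibling with $w_i=0$ to another one that mixes with the neutron. We therefore treat the $t_i$ as free parameters. We also set aside the meson limits and let $X17$ have the direct isoscalar coupling $g_0=g_p+g_n$ that Eq.~(\ref{obs}) requires.

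The same $t_i$ then converts stored neutrons by $X17$ exchange with helium, whose charge is $2g_0$. This amplitude alone gives the rate
\begin{eqnarray}\label{conv}
\Gamma_i^X&=&\frac{n_{\rm He}m_rp_i}{\pi}\,|2g_0t_iI(p_i)|^2,\nonumber\\
I(p)&=&\int_0^\infty dr\;u(r)\,e^{-mr}\,\frac{\sin pr}{pr},
\end{eqnarray}
where $u$ is the zero-energy $n$-$^4$He radial wave function. Outside $R=4$~fm it equals $r-a_s$. Using this form at all radii gives
\begin{equation}
I_0(p)=\frac1{m^2+p^2}-\frac{a_s}{p}\arctan\frac pm .
\end{equation}

For $\Delta_i\le0.52$~MeV, removing the region $r<R$ from $I_0$ adds $2.0~{\rm fm}^2$. The true interior is limited by the effective range $r_0=1.385$~fm \cite{Bethe}, through
\begin{equation}
\int_0^Ru^2dr=\int_0^R(r-a_s)^2dr-\frac{a_s^2r_0}{2}=2.0~{\rm fm}^3 .
\end{equation}
By the Cauchy-Schwarz inequality it contributes at most $2.4~{\rm fm}^2$ to $I$. This bound holds in the two-cluster description. We allow $5~{\rm fm}^2$ instead, to leave room for exchange terms, and take $I\ge I_0-3~{\rm fm}^2$.

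The $X17$ amplitude can interfere with that of Eq.~(\ref{mix}). The latter is tied to the photon decay by $\Gamma_i^{\rm mix}=(\Delta_c/\Delta_i)^{5/2}\Gamma_i^\gamma$, with $\Delta_c=3.2$~keV. Let $\Gamma_i^{\rm He}$ be the actual conversion rate. The triangle and Cauchy-Schwarz inequalities give
\begin{eqnarray}
\Gamma_i^X&\le&\Big(\sqrt{\Gamma_i^{\rm He}}+\sqrt{\Gamma_i^{\rm mix}}\Big)^2\nonumber\\
&\le&\big[1+(\Delta_c/\Delta_i)^{5/2}\big]\big(\Gamma_i^{\rm He}+\Gamma_i^\gamma\big).
\end{eqnarray}

We now eliminate $t_i$ between Eqs.~(\ref{decay}) and (\ref{conv}), sum over $i$, and use Eq.~(\ref{Gstar}). States with $\Delta_i<0.1$~eV are negligible by Eq.~(\ref{decay}). If the largest splitting is $\Delta$, the branching ratio obeys
\begin{subequations}\label{Br}
\begin{eqnarray}
{\rm Br}&\le&\Gamma_*\tau_n\,\rho\,K(\Delta),\qquad \rho=g_{\rm inv}^2/g_0^2,\\
K(\Delta)&=&\frac{\Delta^5\,[1+(\Delta_c/\Delta)^{5/2}]}{240\pi^2m^4\,n_{\rm He}m_r\,p\,I^2}.
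\end{eqnarray}
\end{subequations}
Here $\tau_n$ is the neutron lifetime, $p=\sqrt{2m_r\Delta}$, and we have used that $K$ increases with $\Delta$.

The ratio $\rho$ is fixed by observables. The branching ratios of $X17$ satisfy $B_{\rm inv}/B_{ee}=g_{\rm inv}^2/g_e^2$, so that
\begin{equation}
\rho=\frac{g_e^2B_{\rm inv}}{g_0^2B_{ee}}<\frac{(5\times10^{-5})^2}{1.35\times10^{-4}}=1.9\times10^{-5}.
\end{equation}
The numerator, in units of $e^2$, is a conservative reading of the NA64 missing-energy limit at 17~MeV \cite{NA64}. The denominator follows from Eq.~(\ref{obs}) for an isoscalar transition \cite{Feng,Viet}. Isospin mixing changes it by a factor of order one, and the limits in Table~\ref{tab:n} scale linearly with $\rho$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline\hline
$\Delta$ & $I_0-3~{\rm fm}^2$ & $K$ & Br\\
\hline
2.79 keV & $101~{\rm fm}^2$ & $1.2\times10^{-9}$ & $<10^{-14}$\\
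0.10 MeV & $61~{\rm fm}^2$ & $1.4\times10^{-2}$ & $<10^{-7}$\\
0.52 MeV & $15.5~{\rm fm}^2$ & $3.5\times10^{2}$ & $<2\times10^{-3}$\\
\hline\hline
\end{tabular}
\caption{Limits on invisible neutron decay through $X17$, for any number of siblings with splittings up to $\Delta$.}
\label{tab:n}
\end{table}

For $\Delta_i>0.52$~MeV the helium limit becomes too weak, and we give an estimate instead of a bound. The decay $^{11}{\rm Be}\to{}^{10}{\rm Be}+i$ is now open, since the separation energy is $0.502$~MeV. Ejiri and Vergados \cite{EV} pointed out its sensitivity to mass mixing, and we add $X17$ exchange with the core.

At leading order the halo wave function is ${\cal A}e^{-\kappa r}/(\sqrt{4\pi}\,r)$, with $\kappa=29.3$~MeV and ${\cal A}=0.79~{\rm fm}^{-1/2}$ \cite{Calci}. For a protophobic boson the core charge is about $6g_0$. At relative momentum $p$, and up to a phase $\varphi$, the amplitude is
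\begin{equation}
T=\frac{6g_0t_i{\cal A}}{\sqrt{4\pi}\,p}\arctan\frac{p}{\kappa+m}
+e^{i\varphi}\frac{\sqrt{4\pi w_i}\,\Delta_i{\cal A}}{\kappa^2+p^2}.
\end{equation}
The rate is $(854~{\rm MeV})\,p|T|^2/\pi$. The first term alone gives more than $240\,|g_0t_i|^2$~MeV, whereas the whole width of $^{11}$Be is $3.3\times10^{-23}$~MeV.

Above $|g_0t_i|\simeq4\times10^{-13}$ the two terms must therefore cancel. This requires $|g_0t_i|\lesssim0.11\sqrt{w_i}\,\Delta_i/{\rm MeV}$. For these states the photon limit gives $\sum w_i\Delta_i^2<1.3\times10^{-5}~{\rm eV}^2$, and hence $\sum|g_0t_i|^2\lesssim(4\times10^{-10})^2$. Equation~(\ref{decay}) then yields ${\rm Br}\lesssim3\times10^{-7}$. To reach $1\%$, the $X17$ matrix element would have to be about 200 times smaller than its halo value.

{\it Summary and discussions}--
We have extended the two-point model of Ref.~\cite{Viet} to any number of points and any mass matrix. Its agreement with the beryllium signal rests on using the mixing angle of a free neutron inside a nucleus. The correct expansion parameter is the off-diagonal mass divided by the separation energy. With it, mixing yields a small fraction of the observed rate in every case of Table~\ref{tab:be}. The signal would have to come from quark currents, where the exclusion of Refs.~\cite{HP,HPT} applies. This closes the way around the meson limits that neutron mixing had left open.

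Independently of those limits, a vector $X17$ that fits the beryllium signal cannot mediate a $1\%$ invisible decay of the neutron through vector couplings. The limit lies twelve orders of magnitude below the required value at the splitting of $2.79$~keV proposed in Ref.~\cite{Viet}, and a factor of five below it at $0.52$~MeV.

These statements are not equally strong. Equations~(\ref{bounds}) and (\ref{time}) are exact for the Hamiltonian (\ref{H}). Equations~(\ref{weak}) and (\ref{main}) add only the golden rule and the measured properties of the resonance. The exclusion of heavier siblings also uses leading-order matching to a perturbative colored mediator. Table~\ref{tab:n} contains an allowance for the nuclear interior, which amounts to $5\%$ of the amplitude at small splittings and about a quarter at the largest. The result above $0.52$~MeV is a leading-order estimate.

We have not excluded dark decays into a photon or a light scalar. A discrete extra dimension could still bear on the neutron lifetime through them, although $X17$ exchange would play no part in the decay. Since the limit in Eq.~(\ref{Br}) is proportional to $\Gamma_*$, a helium storage measurement at the one-percent level would tighten it by about an order of magnitude.

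\end{document}
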